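\documentclass[a4paper,12pt]{article}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,cite}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\vv}{\varphi}
\newcommand{\ka}{\varkappa}
\newcommand{\iy}{\infty}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\fD}{\mathfrak D}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Det}{det_2}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{alg}[thm]{Algorithm}
\newtheorem{ip}[thm]{Inverse Problem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\allowdisplaybreaks

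\begin{document}

\begin{center}
{\large\bf Spectral data characterization and uniform stability\\ for the quadratic differential pencil}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

{\bf Abstract.} We study the recovery of the pencil $-y''+(2\la q_1+q_0)y=\la^2y$ with the Dirichlet conditions from the principal parts of its Weyl function. The potentials $q_j\in W_2^{s+j-1}$ are complex-valued, $s\ge0$ is arbitrary, and the eigenvalues may have any multiplicities. We find necessary and sufficient conditions for the solvability of this problem and prove a two-sided Lipschitz estimate, which is uniform on every ball of potentials. Besides the asymptotics, the conditions contain a nondegeneracy requirement. It cannot be omitted, but it holds after almost every change of a suitable finite set of residues. As a consequence, the spectra of such pencils are characterized by their asymptotics alone.

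\section{Introduction}

Let $L(q_0,q_1)$ denote the boundary value problem
\begin{gather}\label{eqv}
-y''+(2\la q_1(x)+q_0(x))y=\la^2y,\quad x\in(0,\pi),\\ \label{bc}
y(0)=y(\pi)=0,
\end{gather}
with complex-valued potentials $q_j\in W_2^{s+j-1}(0,\pi)$, $j=0,1$, where $s\ge0$. Thus $q_0=\sigma'$, and both $\sigma$ and $q_1$ lie in $W_2^s(0,\pi)$. The value $s=0$ gives singular potentials, and $s=1$ gives the usual regular ones. In terms of $y^{[1]}:=y'-\sigma y$, equation \eqref{eqv} means that
\begin{equation}\label{sys}
y'=\sigma y+y^{[1]},\qquad (y^{[1]})'=-\sigma y^{[1]}+(2\la q_1-\sigma^2-\la^2)y.
\end{equation}

For the Sturm--Liouville equation ($q_1=0$), one knows which sequences are spectral data and how the potential depends on them (see \cite{FY01,PT87}). Savchuk and Shkalikov \cite{SS10} proved uniform stability for real potentials in the Sobolev scale. For complex $q_0\in L_2$, solvability conditions and uniform stability are given by Bondarenko \cite{Bond25}. Mykytyuk and Puyda \cite{MP14} showed that the potentials of non-self-adjoint Dirac systems are in a locally bi-Lipschitz correspondence with Krein accelerants.

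For the pencil, the spectral data have been described under a positivity assumption. Gasymov and Guseinov \cite{GG81} treated regular real potentials. Hryniv and Pronska \cite{HP12} obtained a full description for real $q_j\in W_2^{j-1}$ such that the operator $-d^2/dx^2+q_0$ is positive. In that case the spectrum is real and simple. For complex regular potentials, Buterin and Yurko \cite{BY12} proved uniqueness and gave a reconstruction procedure. Later work deals, among other things, with partial inverse problems \cite{Kuz21} and with series representations of solutions \cite{KT26}.

The strongest solvability result for complex potentials known to us is due to Bondarenko and Gaidel \cite{BG21}. They fix a model pencil with $\tilde q_j\in W_2^j$ and consider eigenvalues $\la_n$ and residues $M_n$ such that $\{n(\la_n-\tilde\la_n)\}$ and $\{M_n-\tilde M_n\}$ lie in $l_2$. Their Theorem~4.1 gives a solution if a certain operator has a uniformly bounded inverse and an auxiliary function has no zeros. Their Theorem~5.1 gives local solvability and stability and allows multiple eigenvalues to split. These theorems have several limitations. For a given model the conditions are not necessary, since only pencils with $\cos\int_0^x(q_1-\tilde q_1)\,dt\ne0$ are reached. The data of general singular potentials are not admitted. The functions $\sigma$ and $q_1$ are only shown to be continuous, although the data have the asymptotics of the class $W_2^1$. Finally, the stability constants depend on the model.

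Our aim is to remove all these limitations. We use no model pencil. The spectral data are encoded by one function $h$ on $(-2\pi,2\pi)$, and the kernel of the transformation operator is found from a homogeneous convolution equation generated by $h$. This adapts Krein's method of accelerants \cite{Krein55,MP14}, and $h$ is akin to Simon's $A$-function \cite{Sim99}. Criteria that require invertibility on every subinterval are familiar from other non-self-adjoint problems \cite{FY01,MP14,BK20}. For the pencil, two such families of operators appear, and their invertibility differs from the accelerant property. The results are as follows.

\begin{itemize}
\item In Section~\ref{sec:data}, we construct $h$ from the spectral data and express its smoothness through their asymptotics.
\item In Section~\ref{sec:alg}, we describe the range of the map $(\sigma,q_1)\mapsto h$ for $s=0$ and invert this map by explicit formulas (Theorem~\ref{thm:bij}). Section~\ref{sec:scale} extends this to all $s\ge0$, with uniform estimates.
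\item Section~\ref{sec:sol} contains the main results: necessary and sufficient conditions for solvability (Theorem~\ref{thm:main}) and two-sided uniform stability (Theorem~\ref{thm:stab}). Corollary~\ref{cor:split} treats the splitting of multiple eigenvalues with no loss of smoothness.
\item In Section~\ref{sec:gen}, we prove that the inverse problem is generically solvable (Theorem~\ref{thm:gen}) and describe all possible spectra (Corollary~\ref{cor:spec}).
\item In Section~\ref{sec:ex}, an explicit example shows that the nondegeneracy condition is essential.
\end{itemize}

\section{Spectral data}\label{sec:data}

In this section, we define the function $h$ in two ways, by the Weyl function and by the discrete data, and show that the definitions agree. The standard facts that we use about holomorphic maps, determinants and convolutions are collected in the Appendix.

Put $X^s:=W_2^s(0,\pi)\times W_2^s(0,\pi)$ and write $r=(\sigma,q_1)$ for its elements. For a function $h$ on $(-2\pi,2\pi)$, put $h_\pm(t):=h(\pm t)$. Let $Y^s$ be the space of those $h$ for which the restrictions of $h_+$ and $h_-$ to $(0,2\pi)$ belong to $W_2^s(0,2\pi)$. All norms of order $s$ are denoted by $\|\cdot\|_s$. We write $\hat u(\la):=\int u(t)e^{i\la t}\,dt$, where the integral is taken over the interval on which $u$ is given. The letter $C$ stands for various positive constants.

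Let $S(x,\la)$ and $\vv(x,\la)$ solve \eqref{sys} with $S=\vv^{[1]}=0$ and $S^{[1]}=\vv=1$ at $x=0$. Since $\vv S^{[1]}-\vv^{[1]}S=1$, the entire functions $S(x,\cdot)$ and $\vv(x,\cdot)$ have no common zeros. The eigenvalues are the zeros of $\Delta(\la):=S(\pi,\la)$. \emph{The Weyl function} and \emph{the Weyl solution} are
$$
M(\la):=-\frac{\vv(\pi,\la)}{\Delta(\la)},\qquad \Phi(x,\la):=\vv(x,\la)+M(\la)S(x,\la).
$$
Put $Q(x):=\int_0^xq_1(t)\,dt$. Representations of the following kind are known (see \cite{Pron13}). We give a proof because we need control of the constants.

\begin{lem}\label{lem:trans}
Let $\|r\|_0\le R$ and $0<x\le\pi$. Then
\begin{equation}\label{trans}
S(x,\la)=\frac12\int_{-x}^xu(x,t)e^{i\la t}\,dt,\qquad
\vv(x,\la)=\cos(\la x-Q(x))+\int_{-x}^x\mathscr N(x,t)e^{i\la t}\,dt,
\end{equation}
where $u(x,\cdot)\in W_2^1(-x,x)$, $u(x,\pm x)=e^{\mp iQ(x)}$, and the $L_2$-norms of $u_t(x,\cdot)$ and $\mathscr N(x,\cdot)$ do not exceed $C(R)$. Both these elements of $L_2(-x,x)$ are holomorphic in $r\in X^0$.
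\end{lem}

\begin{proof}
For $y_\pm:=y^{[1]}\pm i\la y$, the system \eqref{sys} reads
\begin{equation}\label{ypm}
y_\pm'=\pm i(\la-q_1)y_\pm-(\sigma\mp iq_1)y_\mp-\frac{\sigma^2}{2i\la}(y_+-y_-).
\end{equation}
Take $y=S$ or $y=\vv/(i\la)$, so that $y_\pm(0)=1$ or $y_\pm(0)=\pm1$, respectively. Gronwall's inequality gives $|y_\pm(x)|\le C(R)e^{x|\im\la|}$ for $|\la|\ge1$. On the line $\im\la=1$, the functions $z_\pm:=e^{\mp i(\la x-Q)}y_\pm$ therefore satisfy
$$
z_\pm(x)-z_\pm(0)=-\int_0^x(\sigma\mp iq_1)(\xi)\,e^{\mp2i(\la\xi-Q(\xi))}z_\mp(\xi)\,d\xi+O(\la^{-1}).
$$
Let $E(x)$ be the sum of the $L_2$-norms in $\la$ of the two left-hand sides over a segment of this line. Write $z_\mp(\xi)=z_\mp(0)+(z_\mp(\xi)-z_\mp(0))$ and apply Plancherel's theorem to the first part. We get $E(x)\le C+C\int_0^x(|\sigma|+|q_1|)E\,d\xi$. Hence $E(x)\le C(R)$ for every segment.

The Paley--Wiener theorem now gives the formula for $\vv$ and the formula
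\begin{equation}\label{laS}
\la S(x,\la)=\sin(\la x-Q(x))+\int_{-x}^x\mathscr K(x,t)e^{i\la t}\,dt,
\end{equation}
with $\mathscr N(x,\cdot)$ and $\mathscr K(x,\cdot)$ bounded in $L_2$. Put $u(x,t):=e^{iQ(x)}-2i\int_{-x}^t\mathscr K(x,\xi)\,d\xi$. Relation \eqref{laS} at $\la=0$ shows that $u(x,x)=e^{-iQ(x)}$, and integration by parts gives \eqref{trans}. For fixed $\la$, the values $S(x,\la)$ and $\vv(x,\la)$ are holomorphic in $r$. The kernels are therefore holomorphic by fact (H) of the Appendix.
\end{proof}

Let $\mathcal E_x$ be the class of entire functions $F$ such that $|\la F(\la)|\le Ce^{x|\im\la|}$ in $\mathbb C$ and, for some $a\in\mathbb C$, the opposite estimate $|\la F(\la)|\ge C^{-1}e^{x|\im\la|}$ holds for large $\la$ outside the discs $|\la x-a-\pi n|<\pi/4$, $n\in\mathbb Z$. By \eqref{laS}, $S(x,\cdot)\in\mathcal E_x$. If $F\in\mathcal E_x$, $F_1=O(\la^{-1}e^{x|\im\la|})$ and $F_1/F$ is entire, then $F_1/F$ is constant by the maximum principle and Liouville's theorem.

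\begin{lem}\label{lem:weyl}
For each $r\in X^0$, there is a unique $h=:\cF(r)\in Y^0$ such that, for some $\tau>0$,
\begin{equation}\label{W}
M(\la)=\pm i\la\left(1+2\int_0^{2\pi}h_\pm(t)e^{\pm i\la t}\,dt+O\bigl(e^{-2\pi|\im\la|}\bigr)\right),\quad\pm\im\la\ge\tau.
\end{equation}
The map $\cF\colon X^0\to Y^0$ is holomorphic. The norm $\|h\|_0$, the number $\tau$ and the constant in the $O$-term are bounded on balls of $X^0$. Moreover, $\cF(0)=0$ and
\begin{equation}\label{shift}
\cF(\sigma+2c,q_1)=\cF(\sigma,q_1)+c,\quad c\in\mathbb C.
\end{equation}
\end{lem}

\begin{proof}
The half-planes are treated alike, so we take the upper one. By \eqref{trans} and \eqref{laS},
$$
M(\la)=i\la\,\frac{1+\zeta+\hat a(\la)}{1-\zeta+\hat b(\la)},\qquad\zeta:=e^{2i(\la\pi-Q(\pi))},
$$
where $a,b\in L_2(0,2\pi)$ are holomorphic in $r$ and bounded on balls. Given a ball, choose $\tau$ so that $\|be^{-\tau t}\|_{L_1}\le1/4$ and $|\zeta|\le1/4$ for $\im\la\ge\tau$. Define $h_+$ on $(0,2\pi)$ by
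$$
h_++b*h_+=\frac{a-b}2,\qquad(b*h_+)(t):=\int_0^tb(t-\xi)h_+(\xi)\,d\xi.
$$
The Neumann series converges in $L_2$ with the weight $e^{-2\tau t}$, so $h_+$ is bounded and holomorphic on the ball. We have $(1+2\hat h_+)(1+\hat b)=1+\hat a+O(e^{-2\pi\im\la})$, which gives \eqref{W}.

If $d\in L_2(0,2\pi)$ and $\hat d=O(e^{-2\pi\im\la})$ for $\im\la\ge\tau$, then $e^{-2\pi i\la}\hat d$ is a bounded entire function that tends to zero on the real axis. Hence $d=0$, and $h$ is unique. Adding $2c$ to $\sigma$ subtracts $2c$ from $M$, which gives \eqref{shift}.
\end{proof}

We turn to the discrete data. Put $\mathbb Z_0:=\mathbb Z\setminus\{0\}$. By a \emph{collection} we mean complex numbers $\fD=\{\la_n,M_n\}_{n\in\mathbb Z_0}$ such that each value occurs among the $\la_n$ finitely many times. If a value $\mu$ occurs exactly at the places $n_0<\dots<n_{m-1}$, we attach to it the principal part
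$$
\sum_{\nu=0}^{m-1}\frac{M_{n_\nu}}{(\la-\mu)^{\nu+1}}
$$
and call $M_{n_{m-1}}$ its \emph{leading coefficient}. In sums of the form $\sum_nM_nF(\la_n)$ with entire $F$, the value $F(\la_{n_\nu})$ is understood as $F^{(\nu)}(\mu)/\nu!$. Collections with the same multiplicities and principal parts are identified.

We say that $\fD$ are \emph{the spectral data} of $L(q_0,q_1)$ if $\la_n$ are the eigenvalues, counted with multiplicities, and the principal parts are those of $M(\la)$. These are the data of \cite{BY12,BG21}. They do not depend on the additive constant in $\sigma$, and their leading coefficients are nonzero.

\begin{ip}\label{ip}
Recover $q_0$ and $q_1$ from the spectral data $\fD$.
\end{ip}

For $a=\{a_n\}_{n\in\mathbb Z}\in l_2$, put $\check a(t):=\frac1{2\pi}\sum_na_ne^{-int}$. Let $l_2^s$ be the space of sequences with $\check a\in W_2^s(0,2\pi)$, with the norm $\|a\|_s:=\|\check a\|_s$. No periodic boundary conditions are imposed. Thus $l_2^0=l_2$, and $l_2^1$ consists of the sequences with $a_n=(c+b_n)/n$ for $n\ne0$, where $c\in\mathbb C$ and $b\in l_2$. In general, for $s-\frac12\notin\mathbb Z$, the elements of $l_2^s$ have the form $\sum_{1\le k<s+1/2}c_kn^{-k}+|n|^{-s}b_n$.

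\medskip
\textbf{Assumption} $(\mathcal A_s)$: The collection can be numbered so that, for large $|n|$,
\begin{equation}\label{asympt}
\la_n=n+\om+\ka_n,\qquad M_n=-\frac{\la_n}\pi(1+\eta_n),\qquad\om\in\mathbb C,\quad\ka,\eta\in l_2^s.
\end{equation}

The spectral data of any $r\in X^0$ satisfy $(\mathcal A_0)$ with $\om=Q(\pi)/\pi$ (see \cite{Pron13} and \cite[Section~2]{BG21}). Indeed, Rouch\'e's theorem applied to \eqref{laS} gives $\ka_n\to0$. For $f\in L_2(-\pi,\pi)$, we then have $\{\hat f(\la_n)\}\in l_2$. So \eqref{laS} gives $\ka\in l_2$, and the formula $M_n=-\la_n\vv(\pi,\la_n)/(\la\Delta)'(\la_n)$ gives $\eta\in l_2$.

Let $\fD$ be any collection satisfying $(\mathcal A_0)$. Choose $N$ so that the values $\la_n$ with $|n|>N$ are nonzero and occur only once in $\fD$. Define $\ka_n$, $\eta_n$ by \eqref{asympt} for $|n|>N$, and put $\ka_n=\eta_n=0$ for $|n|\le N$. Let $M_*(\la)$ be the sum of the principal parts at the points $\la_n$, $|n|\le N$, and let $\ga$ be a circle enclosing these points and the origin. Put
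\begin{gather}\label{defg}
g(t):=\frac1{2\pi}\sum_{|n|>N}\bigl((1+\eta_n)e^{-i\ka_nt}-1\bigr)e^{-int}
=\check\eta(t)+\sum_{j\ge1}\frac{(-it)^j}{j!}\bigl((1+\eta)\ka^j\bigr)^{\vee}(t),\\ \label{defh}
h(t):=-\frac1{4\pi i}\oint_\ga M_*(\la)e^{-i\la t}\,\frac{d\la}\la+e^{-i\om t}\Bigl(g(t)-\frac1{2\pi}\sum_{|n|\le N}e^{-int}\Bigr).
\end{gather}
Products of sequences are taken termwise, and the last sum includes $n=0$. By Parseval's identity, both series in \eqref{defg} converge in $L_2(\mathbb R)$ with the weight $e^{-2\tau|t|}$ for large $\tau$. Since $\frac1{2\pi}\sum_{n\in\mathbb Z}e^{-int}$ is the delta function $\de(t)$ on $(-2\pi,2\pi)$, we have
\begin{equation}\label{dist}
\de'(t)+h'(t)=\frac i2\sum_{n\in\mathbb Z_0}M_ne^{-i\la_nt},\quad|t|<2\pi,
\end{equation}
in the sense of distributions. So $\fD$ determines $h\in Y^0$ up to an additive constant. We call $h$ \emph{the response function} of $\fD$.

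\begin{lem}\label{lem:MD}
Let $\fD$ satisfy $(\mathcal A_0)$. There exist $P\in\mathcal E_\pi$ with the zeros $\{\la_n\}_{n\in\mathbb Z_0}$ and an entire $G=O(e^{\pi|\im\la|})$ such that $M_\fD:=-G/P$ has the principal parts prescribed by $\fD$ and satisfies \eqref{W} with the function \eqref{defh}. If $\fD$ are the spectral data of $r\in X^0$, then $\cF(r)-h$ is constant.
\end{lem}

\begin{proof}
Put
\begin{align*}
P(\la)&:=\frac{\sin\pi(\la-\om)}{\la-\om}\prod_{n\in\mathbb Z_0}\frac{\la-\la_n}{\la-n-\om},\\
M_\fD(\la)&:=M_*(\la)-\la\cot\pi(\la-\om)+\frac\la\pi\sum_{|n|\le N}\frac1{\la-n-\om}
+\frac\la\pi\sum_{|n|>N}\left(\frac1{\la-n-\om}-\frac{1+\eta_n}{\la-\la_n}\right).
\end{align*}
The poles at the points $n+\om$ cancel, so $M_\fD$ has the required principal parts. As $\la\to\iy$ outside the discs $|\la-n-\om|<1/4$, the sum $\sum_n(|\ka_n|+|\eta_n|)|\la-n-\om|^{-1}$ tends to zero. Hence the product tends to $1$ and $M_\fD=O(\la)$ there. The maximum principle gives the estimates for $P$ and $G:=-M_\fD P$.

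Apply the identity $(\la-a)^{-1}=\mp i\int_0^\iy e^{\pm i(\la-a)t}\,dt$ for $\pm\im(\la-a)>0$ to each fraction and to Cauchy's integral for $M_*(\la)/\la$. For large $\pm\im\la$, we get
$$
\frac{M_\fD(\la)}\la=-\cot\pi(\la-\om)\pm2i\int_0^\iy h(\pm t)e^{\pm i\la t}\,dt,
$$
and \eqref{W} follows.

If $\fD$ are the spectral data of $r$, then $M-M_\fD$ is entire and $O(\la)$. By \eqref{W}, it is $o(\la)$ on the imaginary axis, so it is constant. The uniqueness of $h$ in \eqref{W} gives the last claim.
\end{proof}

\begin{lem}\label{lem:seq}
Let $\fD$ satisfy $(\mathcal A_0)$ and $s\ge0$. Then $h\in Y^s$ if and only if $\ka,\eta\in l_2^s$. The map $(\ka,\eta)\mapsto g\in Y^s$ is Lipschitz on bounded subsets of $l_2^s\times l_2^s$.
\end{lem}

\begin{proof}
Clearly, $h\in Y^s$ if and only if $g\in Y^s$. Termwise multiplication of sequences corresponds to periodic convolution, so $l_2^s$ is a Banach algebra by Lemma~\ref{lem:conv}. Multiplication by $t^j$ has norm at most $C^j$ in $Y^s$. Thus the second series in \eqref{defg} converges in $Y^s$ for $\ka,\eta\in l_2^s$ and is Lipschitz on bounded sets.

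Conversely, let $g\in Y^s$. Write $g=\check\eta-it\check\ka+T\ka$, where
$$
Tb:=-it(\eta b)^\vee+\sum_{j\ge2}\frac{(-it)^j}{j!}\bigl((1+\eta)\ka^{j-1}b\bigr)^\vee.
$$
The map $(a,b)\mapsto\check a-it\check b$ is an isomorphism of $l_2^s\times l_2^s$ onto $Y^s$, as one sees by comparing the values at $t$ and $t-2\pi$.

Suppose that $s\le1$. By increasing $N$, we make $\|\ka\|_0+\|\eta\|_0$ arbitrarily small. By \eqref{conv1}, $T$ then has small norm both from $l_2^0$ to $Y^0$ and from $l_2^s$ to $Y^s$. Hence $(a,b)\mapsto\check a-it\check b+Tb$ is an isomorphism for both exponents, and $\ka,\eta\in l_2^s$.

Suppose that $s>1$ and we already know that $\ka,\eta\in l_2^{s'}$ for some $s'\ge1$. Then $T\ka\in Y^{s'+1}$ by \eqref{conv2}, so $\ka,\eta\in l_2^{\min(s,s'+1)}$. Starting from $s'=1$, we reach $s$ in finitely many steps.
\end{proof}

\section{Constructive solution}\label{sec:alg}

In this section, we find the range of $\cF$ and its inverse. For $h\in Y^0$ and $0<x\le\pi$, consider the equation
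\begin{equation}\label{E}
u(t)+\int_{-x}^xh(t-\xi)u(\xi)\,d\xi=\mathrm{const},\quad|t|\le x,\qquad u\in W_2^1(-x,x),
\end{equation}
in which the constant is not prescribed. Its solutions form a linear space, which does not change when a constant is added to $h$.

\begin{lem}\label{lem:plane}
Let a function $M$ satisfy \eqref{W}. A function $u\in W_2^1(-x,x)$ solves \eqref{E} if and only if, for $F=\hat u$, there is an entire function $G$ such that
\begin{equation}\label{FG}
G=O(e^{x|\im\la|})\ \text{ in }\mathbb C,\qquad G+MF=O(e^{-x|\im\la|})\ \text{ for large }|\im\la|.
\end{equation}
In this case, the constant in \eqref{E} equals $G(0)/2$.
\end{lem}

\begin{proof}
Let $w(t)$ be the left-hand side of \eqref{E}, and put $v(t):=\int_{-x}^x\operatorname{sgn}(t-\xi)h(t-\xi)u(\xi)\,d\xi$ for $|t|\le x$. Extend $u$ by zero. It has bounded variation, so its convolutions with the restrictions of $h$ to $(0,2\pi)$ and to $(-2\pi,0)$ belong to $W_2^1(\mathbb R)$. In particular, $v,w\in W_2^1(-x,x)$.

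Multiply \eqref{W} by $\hat u$. The parts of these convolutions outside $(-x,x)$ contribute $O(e^{-x|\im\la|})$, by integration by parts. So does the remainder in \eqref{W}, because $x\le\pi$. Thus
$$
M\hat u=i\la\hat v\pm i\la\hat w+O(e^{-x|\im\la|}),\quad\pm\im\la\ge\tau.
$$
If $w\equiv c$, then $G:=2c\cos\la x-i\la\hat v$ satisfies \eqref{FG}. Conversely, \eqref{FG} implies that the two entire functions $(G+i\la\hat v\pm i\la\hat w)e^{\mp i\la x}$ are bounded. Hence both equal $G(0)$. Subtraction gives $\la\hat w=G(0)\sin\la x$, that is, $w\equiv G(0)/2$.
\end{proof}

\begin{lem}\label{lem:kernel}
Let $M$ satisfy \eqref{W}. Suppose that \eqref{FG} holds for some $F\in\mathcal E_x$ and an entire $G$ that have no common zeros. Then \eqref{E} has no nontrivial solution with $u(x)u(-x)=0$.
\end{lem}

\begin{proof}
Let $u$ solve \eqref{E}, and let $G_1$ correspond to it by Lemma~\ref{lem:plane}. The entire function
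$$
FG_1-G\hat u=F(G_1+M\hat u)-\hat u(G+MF)
$$
is $O(\la^{-1})$. This follows from the left-hand side in any horizontal strip and from the right-hand side outside a wide one. So it vanishes, $\hat u/F$ is entire, and $\hat u=cF$. If $u(\pm x)=0$, then $\la\hat u(\la)e^{-x|\la|}\to0$ as $\la\to\mp i\iy$. Hence $c=0$.
\end{proof}

Introduce the kernels
$$
K_\pm(t,\xi):=h_\pm(t-\xi)-h_\pm(t),\quad t,\xi\in(0,2\pi).
$$
Let $K_\pm(x)$ be the Hilbert--Schmidt operator in $L_2(0,2\pi)$ whose kernel equals $K_\pm(t,\xi)$ on $(0,2x)^2$ and zero elsewhere. For $u\in W_2^1(-x,x)$, put $f(t):=\frac d{dt}u(\pm(t-x))$ on $(0,2x)$. Differentiating \eqref{E} and eliminating $u(\mp x)=u(\pm x)-\int_0^{2x}f\,d\xi$, we see that, for either sign, \eqref{E} is equivalent to
\begin{equation}\label{Ef}
f(t)+\int_0^{2x}K_\pm(t,\xi)f(\xi)\,d\xi=u(\pm x)K_\pm(t,2x),\quad0<t<2x.
\end{equation}
Thus $I+K_\pm(x)$ is invertible if and only if \eqref{E} has no nontrivial solution with $u(\pm x)=0$. Put
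\begin{gather*}
D_\pm(x):=\Det(I+K_\pm(x)),\qquad\cU:=\{h\in Y^0\colon D_+(x)D_-(x)\ne0,\ x\in[0,\pi]\},\\
\cU_R^s:=\{h\in Y^s\colon\|h\|_s\le R,\ |D_\pm(x)|\ge1/R,\ x\in[0,\pi]\},\quad R\ge1.
\end{gather*}
The functions $D_\pm(x)$ are continuous in $x$. They are Lipschitz in $h$ on bounded sets, uniformly in $x$. Therefore $\cU$ is open, and
\begin{equation}\label{nbhd}
\cU_{2R}^s\text{ contains the $\eps$-neighbourhood of $\cU_R^s$ in $Y^s$ for some }\eps=\eps(s,R)>0.
\end{equation}

For $h\in\cU$, \emph{the main equations}
\begin{equation}\label{main}
f_\pm(x,t)+\int_0^{2x}K_\pm(t,\xi)f_\pm(x,\xi)\,d\xi=K_\pm(t,2x),\quad0<t<2x,
\end{equation}
are uniquely solvable for every $x$. Define $\cG(h):=(\sigma,q_1)$ by
\begin{gather}\label{rho}
\rho_\pm(x):=2h_\pm(2x)+2\int_0^{2x}K_\pm(2x,\xi)f_\pm(x,\xi)\,d\xi,\\ \label{rec}
q_1(x):=\frac{\rho_+(x)-\rho_-(x)}{2i},\qquad\sigma(x):=\frac{\rho_+(x)+\rho_-(x)}2-\int_0^xq_1^2(t)\,dt.
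\end{gather}

\begin{thm}\label{thm:bij}
The map $\cF$ is a bijection of $X^0$ onto $\cU$, and $\cF^{-1}=\cG$. The map $\cG$ is holomorphic and bounded on every set $\cU_R^0$. If $h_\pm\in C^\iy[0,2\pi]$, then $\sigma,q_1\in C^\iy[0,\pi]$.
\end{thm}

\begin{proof}
\textbf{Step 1.} Let $r\in X^0$ and $h=\cF(r)$. The function $\Delta(\la)\Phi(x,\la)$ solves \eqref{sys} with $y(\pi)=0$, $y^{[1]}(\pi)=-1$. By \eqref{ypm}, it is $O(\la^{-1}e^{(\pi-x)|\im\la|})$. Hence $\Phi(x,\la)=O(e^{-x|\im\la|})$ for large $|\im\la|$, and \eqref{FG} holds for $F=2S(x,\cdot)$ and $G=2\vv(x,\cdot)$. Lemma~\ref{lem:kernel} gives $h\in\cU$. Lemma~\ref{lem:plane} shows that the kernel in \eqref{trans} satisfies
\begin{equation}\label{Etrue}
u(x,t)+\int_{-x}^xh(t-\xi)u(x,\xi)\,d\xi=\vv(x,0),\quad|t|\le x.
\end{equation}

\textbf{Step 2.} The operators $K_\pm(x)$ and the right-hand sides of \eqref{main}, extended by zero, are continuous in $x$ and depend on $h\in Y^0$ linearly and boundedly. So $h\mapsto f_\pm\in C([0,\pi];L_2(0,2\pi))$ is holomorphic on $\cU$. By \eqref{carl}, it is bounded on $\cU_R^0$. The integral in \eqref{rho} is a bounded bilinear map of $(h,f_\pm)$ into $L_2(0,\pi)$. Hence $\cG\colon\cU\to X^0$ is holomorphic and bounded on $\cU_R^0$.

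\smallskip
\textbf{Step 3.} Let $h\in\cU$ and $h_\pm\in C^\iy[0,2\pi]$; a jump of $h$ at zero is allowed. Substitute $t=2x\vartheta$, $\xi=2x\vartheta'$ in \eqref{main}. The resulting kernel is smooth in $(x,\vartheta,\vartheta')$ on each of the closed sets $\vartheta\ge\vartheta'$ and $\vartheta\le\vartheta'$. So the integral operator is compact in every $C^m[0,1]$ and depends smoothly on $x\in[0,\pi]$. Consequently, $f_\pm(x,2x\vartheta)$ is smooth on $[0,\pi]\times[0,1]$, and $\rho_\pm$, $\sigma$, $q_1$ are smooth. Equation \eqref{main} at $t=2x-0$ gives
\begin{equation}\label{rhof}
\rho_\pm(x)=2h_\pm(-0)-2f_\pm(x,2x),\qquad\rho_\pm(0)=2h(\pm0).
\end{equation}

By \eqref{Ef}, the solutions of \eqref{E} are the multiples of $1-\int_{t+x}^{2x}f_+(x,\xi)\,d\xi$. The value of this function at $t=-x$ is nonzero, since $h\in\cU$. So we can write it as $\exp(2i\int_0^xp\,dt)$ with $p\in C^\iy[0,\pi]$, and
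\begin{equation}\label{p0}
ip(0)=-f_+(0,0)=h(+0)-h(-0).
\end{equation}
Let $u(x,t)$ be the solution of \eqref{E} normalized by
$$
u(x,x)=\al(x):=\exp\Bigl(-i\int_0^xp\,dt\Bigr),\qquad u(x,-x)=\be(x):=1/\al(x).
$$
It is smooth for $x>0$, and its first derivatives are bounded. Write \eqref{E} as $Au=c(x)$. For any smooth $v(x,t)$, we have
$$
(\partial_x\pm\partial_t)Av=A(v_x\pm v_t)+2h(t\pm x)v(x,\mp x).
$$
Applying these two rules to $Au=c$, we get
\begin{gather*}
0=Au_t+h(t+x)\be-h(t-x)\al,\\
c''=A(u_{xx}-u_{tt})+2h(t+x)\be'+2h(t-x)\al'.
\end{gather*}
Since $\al'=-ip\al$ and $\be'=ip\be$, it follows that $A(u_{xx}-u_{tt}-2ipu_t)=c''(x)$. The solution space of \eqref{E} is one-dimensional, so there is a function $q(x)$ such that
\begin{equation}\label{wave}
u_{xx}-u_{tt}-2ipu_t=qu,\qquad c''=qc.
\end{equation}

On the line $t=x$, we have $u_t=\al f_+(x,2x)$ and $u_{xx}-u_{tt}=\frac d{dx}\bigl(\al'-2\al f_+(x,2x)\bigr)$. Substitute this in \eqref{wave}, and argue in the same way for $u(x,-t)$. In view of \eqref{rhof}, we obtain
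$$
q+p^2\pm ip'=-2\frac d{dx}f_\pm(x,2x)=\rho_\pm'.
$$
Together with \eqref{rhof} and \eqref{p0}, this shows that $p=q_1$ and $q=\sigma'$, where $r=(\sigma,q_1)=\cG(h)$.

\smallskip
\textbf{Step 4.} We show that $\cF(r)=h$. Put $y(x):=\frac12\int_{-x}^xu(x,t)e^{i\la t}\,dt$. Then $y(0)=0$ and $y'(0)=1$. Integration by parts and \eqref{wave} give
$$
y''+\la^2y=\frac12\int_{-x}^x(u_{xx}-u_{tt})e^{i\la t}\,dt+\al'e^{i\la x}+\be'e^{-i\la x}=(q+2\la p)y.
$$
Thus $y=S(x,\la)$, and $u$ is the kernel in \eqref{trans}. Equation \eqref{E} at $t=x$ gives $c(0)=1$ and $c'(0)=-ip(0)+2h(+0)=\sigma(0)$. So $c(x)=\vv(x,0)$ by \eqref{wave}.

Comparing with \eqref{Etrue}, we find that $d:=h-\cF(r)$ satisfies $\int_{-x}^xd(t-\xi)u(x,\xi)\,d\xi=0$ for $|t|\le x$. Put $t=x$ and differentiate with respect to $x$:
$$
2\be(x)d(2x)+\int_0^{2x}d(\xi)(u_x+u_t)(x,x-\xi)\,d\xi=0\quad\text{a.e.}
$$
This is a homogeneous Volterra equation with a bounded kernel, so $d=0$ on $(0,2\pi)$. The choice $t=-x$ gives $d=0$ on $(-2\pi,0)$.

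\smallskip
\textbf{Step 5.} Smooth functions are dense in the open set $\cU$, so $\cF(\cG(h))=h$ for all $h\in\cU$. We have $\cG(0)=0$, and the differential of $\cG$ at zero is the isomorphism
$$
h\mapsto\bigl(h(2x)+h(-2x),\,-ih(2x)+ih(-2x)\bigr).
$$
By the inverse function theorem, $\cG(\cU)$ contains a neighbourhood of zero, and $\cG(\cF(r))=r$ there. By Step~1, $\cG\circ\cF$ is holomorphic on all of $X^0$. Hence it is the identity.
\end{proof}

Theorem~\ref{thm:bij}, Lemma~\ref{lem:MD} and \eqref{shift} show that the solution of Inverse Problem~\ref{ip} is unique and is given by the following procedure. In contrast to \cite{BY12,BG21}, it works on the whole interval at once for every pencil.

\begin{alg}\label{alg}
Let the spectral data $\fD$ be given.
\begin{enumerate}
\item Compute $h$ by \eqref{defg}--\eqref{defh}.
\item Solve the two equations \eqref{main} for each $x\in(0,\pi]$.
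\item Compute $q_1$ and $\sigma$ by \eqref{rho}--\eqref{rec}, and put $q_0=\sigma'$.
\end{enumerate}
\end{alg}

\section{Estimates in the Sobolev scale}\label{sec:scale}

Here we prove that $\cF$ and $\cG$ preserve smoothness, with uniform bounds. We differentiate $\cF$ along translations of the potentials by means of the Riccati equation, as in the derivation of Simon's $A$-equation \cite{Sim99}. Fractional exponents are handled by Tartar's interpolation argument \cite{Tar72}, which was applied to inverse problems in \cite{SS10}. The differential of a map is denoted by $d$.

\begin{thm}\label{thm:scale}
Let $s\ge0$.
\begin{enumerate}
\item[(i)] $\cF$ maps every ball of $X^s$ into some set $\cU_R^s$, and $\cG$ maps every set $\cU_R^s$ into a ball of $X^s$.
\item[(ii)] The maps $\cF\colon X^s\to\cU\cap Y^s$ and $\cG\colon\cU\cap Y^s\to X^s$ are holomorphic. They are Lipschitz and have bounded differentials on the balls and on the sets $\cU_R^s$, respectively.
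\end{enumerate}
\end{thm}

\begin{proof}
For each $s$, assertion (ii) follows from (i), \eqref{nbhd} and fact (H). So it suffices to prove (i).

\smallskip
\textbf{Step 1.} Let $s=0$. In view of Lemma~\ref{lem:weyl} and Theorem~\ref{thm:bij}, only a lower bound for $|D_\pm|$ is missing. Let $\|r\|_0\le R$, and let $\psi(\zeta)$ be the determinant $D_\pm(x)$ built from $\cF(\zeta r)$. This entire function has no zeros, $\psi(0)=1$, and $|\psi|\le B=B(R)$ for $|\zeta|\le2$. Harnack's inequality for $\log(B/|\psi|)$ gives $|\psi(1)|\ge B^{-2}$. This settles the case $s=0$, and also gives the lower bound for $|D_\pm|$ for all $s$.

\smallskip
\textbf{Step 2.} Let $r\in X^1$, $h=\cF(r)$ and $k:=d\cF(r)r'$, where $r'=(\sigma',q_1')$. We claim that, on $(0,2\pi)$,
\begin{equation}\label{ric}
h_\pm+h_\pm*h_\pm=\phi_\pm:=\frac{\sigma(0)\pm iq_1(0)}2+\int_0^t\left(\frac{k_\pm(\xi)}2+\sigma(0)h_\pm(\xi)-\frac{\sigma^2(0)}4\right)d\xi,
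\end{equation}
where $*$ is the Volterra convolution. By continuity, we may assume that $r$ is smooth on a slightly longer interval.

The Weyl function $M_\eps$ of $r(\cdot+\eps)$ equals $y^{[1]}(\eps)/y(\eps)$, where $y=\vv+m(\pi+\eps)S$ and $m(b):=-\vv(b,\la)/S(b,\la)$. We have $m'(\pi)=\Delta^{-2}$. By \eqref{sys}, the ratio $w=y^{[1]}/y$ satisfies $w'=-(w+\sigma)^2+2\la q_1-\la^2$. Hence
$$
\partial_\eps M_\eps\big|_{\eps=0}=-(M+\sigma(0))^2+2\la q_1(0)-\la^2+\Delta^{-2}.
$$
The remainder in \eqref{W} is holomorphic in $r$ and is estimated uniformly on balls. By Cauchy's inequality, its differential obeys the same estimate. So, for large $\im\la$, the left-hand side equals $2i\la(\hat k_++O(e^{-2\pi\im\la}))$, where transforms are taken over $(0,2\pi)$. Divide by $4\la^2$ and use \eqref{W}. Modulo $O(e^{-2\pi\im\la})$, we get
$$
\hat h_++\hat h_+^2=\frac i\la\left(\frac{\sigma(0)+iq_1(0)}2+\frac{\hat k_+}2+\sigma(0)\hat h_+-\frac i\la\,\frac{\sigma^2(0)}4\right).
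$$
To the same accuracy, $i/\la$ is the transform of $1$, and products are transforms of Volterra convolutions. The uniqueness argument of Lemma~\ref{lem:weyl} gives \eqref{ric} for $h_+$. The case of $h_-$ follows by changing the signs of $\la$ and $q_1$.

\smallskip
\textbf{Step 3.} Let $\|r\|_0\le R$ and $h=\cF(r)$. We prove that $r\in X^1$ if and only if $h\in Y^1$, and that
\begin{equation}\label{tame}
C(R)^{-1}\|r\|_1\le\|h\|_1\le C(R)\|r\|_1.
\end{equation}
Let $r\in X^1$. By the case $s=0$, the norms $\|k\|_0$ and $\|r'\|_0$ are comparable, and so are $\|h\|_0$ and $\|r\|_0$. Since $|\sigma(0)|^2\le C\|r\|_0\|r\|_1$, we have $\|\phi_\pm\|_1\le C\|r\|_1$. Regard \eqref{ric} as a linear Volterra equation with the kernel $h_\pm$. Then $h_\pm=\phi_\pm+\Gamma_\pm*\phi_\pm$, where the resolvent kernel satisfies $\|\Gamma_\pm\|_0\le C(R)$. Now \eqref{conv1} gives the upper bound in \eqref{tame}.

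Next, \eqref{ric} shows that $\sigma(0)=h(+0)+h(-0)$, so $|\sigma(0)|^2\le C\|h\|_0\|h\|_1$. Differentiating \eqref{ric} and using \eqref{conv1}, we get $\|k\|_0\le C\|h\|_1$. This gives the lower bound.

Finally, let $h\in\cU\cap Y^1$. Approximate it in $Y^1$ by functions with smooth $h_\pm$. Their images under $\cG$ are smooth, converge to $r$ in $X^0$, and are bounded in $X^1$ by \eqref{tame}. Hence $r\in X^1$. In particular, (i) holds for $s=1$.

\smallskip
\textbf{Step 4.} Let $0<s<1$ and $\mathsf K(t,v):=\inf_{v_1}(\|v-v_1\|_0+t\|v_1\|_1)$. For every fixed $t_0>0$, the quantity $\|v\|_0^2+\int_0^{t_0}t^{-2s-1}\mathsf K^2(t,v)\,dt$ is equivalent to $\|v\|_s^2$, and $\mathsf K(t,v)\le Ct^s\|v\|_s$ (see \cite{LM72}). Let $h\in\cU_R^s$. Choose $h_t\in Y^1$ with $\|h-h_t\|_0+t\|h_t\|_1\le2\mathsf K(t,h)$. By \eqref{nbhd}, the functions $h$ and $h_t$ lie in a fixed set $\cU_{R'}^0$ for $t\le t_0(s,R)$. The case $s=0$ and \eqref{tame} then give
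$$
\mathsf K(t,\cG(h))\le\|\cG(h)-\cG(h_t)\|_0+t\|\cG(h_t)\|_1\le C\,\mathsf K(t,h).
$$
Thus $\|\cG(h)\|_s\le C$. The proof for $\cF$ is the same.

\smallskip
\textbf{Step 5.} Let $s>1$, and suppose that the theorem holds for $s-1$. If $r$ ranges over a ball of $X^s$, then $k$ is bounded in $Y^{s-1}$ and $h$ is bounded in $Y^{\max(1,s-1)}$. By \eqref{conv2}, $h_\pm*h_\pm$ is bounded in $W_2^s$. So \eqref{ric} shows that $h$ is bounded in $Y^s$.

Conversely, if $h\in\cU_R^s$, then $r$ is bounded in $X^1$ by Step~3, and \eqref{ric} shows that $k$ is bounded in $Y^{s-1}$. Hence $r'=d\cG(h)k$ is bounded in $X^{s-1}$. Induction completes the proof.
\end{proof}

\section{Solvability and stability}\label{sec:sol}

We now return to the discrete data and prove the main theorems. The additional solvability condition is stated directly in terms of $\la_n$ and $M_n$. It does not depend on $s$.

\medskip
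\textbf{Assumption} $(\mathcal S)$: All the leading coefficients are nonzero. For each $x\in(0,\pi)$, the only function $u\in W_2^1(-x,x)$ that vanishes at one of the points $\pm x$ and satisfies
\begin{equation}\label{S}
\sum_{n\in\mathbb Z_0}M_n\hat u(\la_n)e^{-i\la_nt}=0,\quad|t|<x,
\end{equation}
in the sense of distributions is $u=0$.

\begin{thm}\label{thm:main}
Let $s\ge0$. For a collection $\fD=\{\la_n,M_n\}_{n\in\mathbb Z_0}$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\fD$ are the spectral data of a problem $L(q_0,q_1)$ with complex-valued $q_j\in W_2^{s+j-1}(0,\pi)$, $j=0,1$;
\item[(ii)] $\fD$ satisfies $(\mathcal A_s)$ and $(\mathcal S)$;
\item[(iii)] $\fD$ satisfies $(\mathcal A_s)$, and $D_+(x)D_-(x)\ne0$ for $0<x\le\pi$.
\end{enumerate}
The potentials are unique and are given by Algorithm~\ref{alg}.
\end{thm}

\begin{proof}
Under $(\mathcal A_0)$, convolve \eqref{dist} with $u$ extended by zero. This shows that \eqref{S} is equivalent to \eqref{E}. So the second requirement in $(\mathcal S)$ means that $D_+(x)D_-(x)\ne0$ for $0<x<\pi$.

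\smallskip
(i) $\Rightarrow$ (ii). We know that $(\mathcal A_0)$ holds and that the leading coefficients are nonzero. By Lemma~\ref{lem:MD} and Theorem~\ref{thm:scale}, $h\in\cU\cap Y^s$. This gives $(\mathcal S)$, and Lemma~\ref{lem:seq} gives $(\mathcal A_s)$.

\smallskip
(ii) $\Rightarrow$ (iii). Only $x=\pi$ has to be considered. The functions $P$ and $G$ of Lemma~\ref{lem:MD} have no common zeros, because the leading coefficients are nonzero. Since $G+M_\fD P=0$, Lemma~\ref{lem:kernel} applies with $F=P$ and gives $D_\pm(\pi)\ne0$.

\smallskip
(iii) $\Rightarrow$ (i). By Lemma~\ref{lem:seq}, $h\in\cU\cap Y^s$. So $r:=\cG(h)\in X^s$ and $\cF(r)=h$. The Weyl function $M$ of $r$ and the function $M_\fD$ satisfy \eqref{W} with the same $h$. Consider the entire function
$$
G\Delta-\vv(\pi,\cdot)P=(M-M_\fD)P\Delta.
$$
It is $O(\la^{-1})$ in any horizontal strip by the left-hand side, and outside a wide strip by the right-hand side. Hence it vanishes, and $M=M_\fD$. Since $\Delta$ and $\vv(\pi,\cdot)$ have no common zeros, $P/\Delta$ is entire and therefore a nonzero constant. Thus the eigenvalues, their multiplicities and the principal parts of $M$ are those prescribed by $\fD$.
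\end{proof}

Along with $L=L(q_0,q_1)$, consider a problem $\tilde L=L(\tilde q_0,\tilde q_1)$, and mark the objects related to it by a tilde. Put
$$
\|q\|_{(s)}:=\min_{c\in\mathbb C}\|\sigma+c\|_s+\|q_1\|_s,\qquad d_s(\fD,\tilde\fD):=\min_{c\in\mathbb C}\|h-\tilde h-c\|_s.
$$
The first quantity is the norm of $(q_0,q_1)$ in $W_2^{s-1}\times W_2^s$. The second one is computed from the spectral data by \eqref{defh} and does not depend on their numbering.

\begin{thm}\label{thm:stab}
Let $s\ge0$.
\begin{enumerate}
\item[(i)] If $\|q\|_{(s)}\le R$ and $\|\tilde q\|_{(s)}\le R$, then
\begin{equation}\label{stab}
C^{-1}d_s(\fD,\tilde\fD)\le\|q-\tilde q\|_{(s)}\le C\,d_s(\fD,\tilde\fD),\qquad C=C(s,R).
\end{equation}
\item[(ii)] The norms $\|q\|_{(s)}$ are bounded over a family of problems if and only if the quantities $\min_c\|h-c\|_s$ and $\max_x|D_\pm(x)|^{-1}$ are bounded over this family. In particular, \eqref{stab} holds uniformly on every set of spectral data defined by such bounds.
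\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{lem:MD} and \eqref{shift}, adding a constant to $\sigma$ amounts to adding a constant to $h$, and this does not affect $D_\pm$. So (ii) is Theorem~\ref{thm:scale}(i). In (i), choose $\sigma$ and $\tilde\sigma$ with norms at most $R$. The constants that attain the minima in $\|q-\tilde q\|_{(s)}$ and in $\min_c\|\cF(r)-\cF(\tilde r)-c\|_s$ are then bounded by $C(s,R)$. Therefore \eqref{stab} follows from the Lipschitz estimates of Theorem~\ref{thm:scale}(ii).
\end{proof}

No separation of the eigenvalues is required in Theorem~\ref{thm:stab}, and the multiplicities in $\fD$ and $\tilde\fD$ may differ. To obtain an estimate in terms of the remainders in \eqref{asympt}, we compare the low eigenvalues through the function $M_*$ on a contour, as in \cite{Bond20,BG21}. Fix $s$, $N$, $\ga$ and $R$. Let $\mathfrak B$ be the set of collections satisfying $(\mathcal A_s)$ for which these $N$ and $\ga$ can be used in \eqref{defh} and $|\om|+\|\ka\|_s+\|\eta\|_s\le R$. For $\fD,\tilde\fD\in\mathfrak B$, put
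$$
\de_s:=|\om-\tilde\om|+\max_{\la\in\ga}|M_*(\la)-\tilde M_*(\la)|+\|\ka-\tilde\ka\|_s+\|\eta-\tilde\eta\|_s.
$$

\begin{cor}\label{cor:split}
There exist $\eps>0$ and $C$, depending only on $s$, $N$, $\ga$ and $R$, with the following property. Let $\tilde\fD\in\mathfrak B$ be the spectral data of a problem with $\|\tilde q\|_{(s)}\le R$. Then every $\fD\in\mathfrak B$ with $\de_s\le\eps$ forms the spectral data of a problem with $q_j\in W_2^{s+j-1}(0,\pi)$, and
\begin{equation}\label{disc}
\|q-\tilde q\|_{(s)}\le C\de_s.
\end{equation}
If $\fD\in\mathfrak B$ are known to be the spectral data of a problem with $\|q\|_{(s)}\le R$, then \eqref{disc} holds without any restriction on $\de_s$.
\end{cor}

\begin{proof}
By \eqref{defh} and Lemma~\ref{lem:seq}, $\|h-\tilde h\|_s\le C\de_s$. By Theorem~\ref{thm:scale}, $\tilde h+c\in\cU_{R'}^s$ for some constant $c$ and some $R'=R'(s,R)$. For small $\de_s$, \eqref{nbhd} gives $h+c\in\cU_{2R'}^s$. It remains to apply Theorems~\ref{thm:main} and~\ref{thm:stab}.
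\end{proof}

\begin{remark}
The data in \cite[Theorems~4.1 and~5.1]{BG21} satisfy $(\mathcal A_1)$ with $\om=\tilde\om$. Hence the potentials constructed there belong to $W_2^j$. Near a fixed problem, $\de_1$ is at most a constant multiple of the distance $\de$ used in \cite[Theorem~5.1]{BG21}. Thus \eqref{disc} with $s=1$ bounds the differences of $\sigma$ and of $q_1$ by $C\de$ in $W_2^1$, instead of in the uniform norm.
\end{remark}

\section{Generic solvability}\label{sec:gen}

In this section, we show that $(\mathcal S)$ fails only in exceptional cases. For Dirac systems, the density of accelerants in $L_p$ was proved in \cite{MP14}. Here we keep all the eigenvalues and all but finitely many residues fixed.

\begin{thm}\label{thm:gen}
Let $\fD$ satisfy $(\mathcal A_s)$ and have nonzero leading coefficients. For every $N_0$, there is a finite set $J\subset\{n\colon|n|>N_0\}$ with the following property. For all $z\in\mathbb C^J$ outside a closed set of Lebesgue measure zero, replacing $M_n$ by $M_n+z_n$, $n\in J$, gives the spectral data of a problem with $q_j\in W_2^{s+j-1}(0,\pi)$.
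\end{thm}

\begin{proof}
We may take $N_0\ge N$. For a finitely supported sequence $z=\{z_n\}_{|n|>N_0}$, the modified collection satisfies $(\mathcal A_s)$ and has the response function
$$
h_z(t)=h(t)-\sum_n\frac{z_n}{2\la_n}e^{-i\la_nt}.
$$
Denote the corresponding operators and determinants by $K_\pm(x;z)$ and $D_\pm(x;z)$. Both signs are treated alike, and we consider the plus sign.

\smallskip
\textbf{Step 1.} For each $x\in[0,\pi]$, there is a finitely supported $z$ with $D_+(x;z)\ne0$. For $x=0$ and $x=\pi$, we can take $z=0$; see the proof of Theorem~\ref{thm:main}. For $0<x<\pi$, choose $z$ so that the kernel of $A:=I+K_+(x;z)$ has the least possible dimension. Suppose that it contains some $f\ne0$. By \eqref{Ef}, $f=v'$, where
$$
v(2x)=0,\qquad v(t)+\int_0^{2x}h_z(t-\xi)v(\xi)\,d\xi=c,\quad0\le t\le2x.
$$
The function $\psi(t):=v(2x-t)$ satisfies $\psi(\xi)+\int_0^{2x}h_z(t-\xi)\psi(t)\,dt=c$ and $\psi(0)=0$. Subtracting the same equation at $\xi=0$, we see that the functional $w\mapsto\int_0^{2x}\psi w\,dt$ vanishes on the range of $A$.

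A change of $z_n$ adds to $A$ a multiple of the rank-one operator $B$ with the kernel $e^{-i\la_nt}(e^{i\la_n\xi}-1)$ on $(0,2x)^2$. We have
$$
\int_0^{2x}\psi(t)e^{-i\la_nt}\,dt=e^{-2i\la_nx}\hat v(\la_n),\qquad\int_0^{2x}f(\xi)(e^{i\la_n\xi}-1)\,d\xi=-i\la_n\hat v(\la_n).
$$
The function $e^{-i\la x}\hat v(\la)$ is not identically zero and is $O(e^{x|\im\la|})$ with $x<\pi$. By Jensen's formula, it cannot vanish at all $\la_n$ with $|n|>N_0$. Take such an $n$ with $\hat v(\la_n)\ne0$. The first equality shows that the ranges of $A$ and $B$ intersect trivially, so $\ker(A+B)=\ker A\cap\ker B$. The second one shows that $f\notin\ker B$. This contradicts the choice of $z$.

By continuity in $x$ and compactness, there is a finite set $J$ such that, for each $x\in[0,\pi]$ and each sign, the entire function $D_\pm(x;\cdot)$ on $\mathbb C^J$ is not identically zero.

\smallskip
\textbf{Step 2.} Put $\nu(x):=x+\|K_+(x;0)\|_{HS}^2$. This function is continuous and strictly increasing, so we can use it as a variable instead of $x$. For $x<x'$ and bounded $z$, we have
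$$
\|K_+(x';z)-K_+(x;z)\|_{HS}^2\le C(\nu(x')-\nu(x)).
$$
By Lemma~\ref{lem:det}, $D_+$ is locally Lipschitz in $(\nu,z)$. By Cauchy's formula, so are all its derivatives in $z$.

By Step~1, every zero of $D_+$ lies in one of the countably many sets
$$
\{(\nu,z)\colon E=0,\ \partial E/\partial z_j\ne0\},\qquad E=\partial_z^\al D_+,\quad j\in J,
$$
where $\al$ is a multi-index. Locally on such a set, $z_j$ is a Lipschitz function of $\nu$ and of the other coordinates. So its projection to $\mathbb C^J$ is a countable union of Lipschitz images of subsets of $\mathbb R^{2|J|-1}$ and has measure zero. Hence $h_z\in\cU$ for almost all $z$. The set of such $z$ is open, and Theorem~\ref{thm:main} completes the proof.
\end{proof}

\begin{cor}\label{cor:spec}
A sequence of complex numbers, with repetitions allowed, is the spectrum of a problem $L(q_0,q_1)$ with $q_j\in W_2^{s+j-1}(0,\pi)$ if and only if it can be numbered so that $\la_n=n+\om+\ka_n$, $n\in\mathbb Z_0$, with $\om\in\mathbb C$ and $\ka\in l_2^s$.
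\end{cor}

\begin{proof}
The necessity is contained in Theorem~\ref{thm:main}. For the sufficiency, put $M_n=-\la_n/\pi$ for large $|n|$ and $M_n=1$ for the other $n$, and apply Theorem~\ref{thm:gen}.
\end{proof}

\section{Example}\label{sec:ex}

In this section, we change one residue of the problem $L(0,0)$. Let $\la_n=n$ for all $n\in\mathbb Z_0$, $M_n=-n/\pi$ for $n\ne1$, and $M_1=-(1+z)/\pi$ with $z\ne0$. Assumption $(\mathcal A_s)$ holds for all $s$, and $h(t)=\frac z{2\pi}e^{-it}$ up to a constant. The operators $K_\pm(x)$ have rank one, and their ordinary Fredholm determinants are
$$
d_\pm(x)=1+\frac z\pi\bigl(x-\sin x\cos x\pm i\sin^2x\bigr).
$$
By Theorem~\ref{thm:main}, the inverse problem is solvable if and only if $-\pi/z$ lies on neither of the two cycloid arcs
$$
\{x-\sin x\cos x\pm i\sin^2x\colon0<x\le\pi\}.
$$
Their common endpoint $\pi$ corresponds to $M_1=0$. At any other point of the arcs, all $M_n$ are nonzero and exactly one of the functions $d_\pm$ has a zero. So neither of the two boundary conditions $u(x)=0$ and $u(-x)=0$ can be left out of $(\mathcal S)$.

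Off the arcs, \eqref{main} and \eqref{rho} give $\rho_\pm=z/\pi-d_\pm'/d_\pm$. Hence
$$
q_1=\frac1{2i}\left(\log\frac{d_-}{d_+}\right)',\qquad q_0=-\frac12\bigl(\log(d_+d_-)\bigr)''-q_1^2.
$$
For real $z<-1$, these potentials are real and smooth, and $Q=-\arg d_+$ changes from $0$ to $\pi$. Thus $\cos Q(x)$ has a zero, and this pencil cannot be obtained from the model $L(0,0)$ by \cite[Theorem~4.1]{BG21}. The example also shows that $\om$ in \eqref{asympt} determines $Q(\pi)/\pi$ only modulo $1$.

\section{Appendix}

We collect the standard facts used above and prove two auxiliary lemmas.

\medskip
(H) A locally bounded map from an open subset of a complex Banach space into a Hilbert space is holomorphic if its compositions with a family of functionals with dense linear span are holomorphic (cf.\ \cite[Appendix~A]{PT87}). By Cauchy's inequality, a holomorphic map that is bounded on the $\eps$-neighbourhood of a set is Lipschitz on this set and has a bounded differential there.

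\medskip
(D) The regularized determinant $\Det(I+K)$ is holomorphic on the space of Hilbert--Schmidt operators and vanishes exactly when $I+K$ is not invertible. It satisfies Carleman's inequalities (see \cite[Sections~XI.6 and~XI.9]{DS63})
\begin{equation}\label{carl}
|\Det(I+K)|\le e^{\|K\|_{HS}^2/2},\qquad|\Det(I+K)|\,\|(I+K)^{-1}\|\le e^{(1+\|K\|_{HS}^2)/2}.
\end{equation}
If $I+A$ is invertible, the derivative of $\log\Det(I+A+\zeta B)$ at $\zeta=0$ equals $-\operatorname{tr}(A(I+A)^{-1}B)$.

\begin{lem}\label{lem:det}
Let $\|A\|_{HS}\le R$ and $\|B\|_{HS}\le R$. Suppose that $A=\Pi A\Pi$ and $\Pi B\Pi=0$ for an orthogonal projection $\Pi$. Then $|\Det(I+A+B)-\Det(I+A)|\le C(R)\|B\|_{HS}^2$.
\end{lem}

\begin{proof}
Put $\psi(\zeta):=\Det(I+A+\zeta B)$. If $I+A$ is invertible, then $A(I+A)^{-1}=\Pi A(I+A)^{-1}\Pi$, so the trace in (D) vanishes and $\psi'(0)=0$. In general, $\psi'(0)=0$ follows by replacing $A$ with $(1+\eps)A$ and letting $\eps\to0$. Now apply Schwarz's lemma to $\psi(\zeta)-\psi(0)$ in the disc $|\zeta|\le R/\|B\|_{HS}$, where $\psi$ is bounded by \eqref{carl}.
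\end{proof}

\begin{lem}\label{lem:conv}
Let $*$ denote either the Volterra convolution or the periodic convolution on $(0,2\pi)$. Then, in the norms of the spaces $W_2^s(0,2\pi)$,
\begin{align}\label{conv1}
\|a*b\|_s&\le C\|a\|_s\|b\|_{\max(s-1,0)},\quad s\ge0,\\ \label{conv2}
\|a*b\|_{s+1}&\le C\|a\|_s\|b\|_s,\quad s\ge1.
\end{align}
\end{lem}

\begin{proof}
For $a\in W_2^1$, we have $(a*b)'=a'*b+cb$, where $c=a(0)$ in the first case and $c=a(0)-a(2\pi)$ in the second. This gives \eqref{conv1} for $s=1$. The case $s=0$ is clear, and $0<s<1$ follows by interpolation in $a$. The same identity carries \eqref{conv1} from $s-1$ to $s$ for $s>1$. Finally, \eqref{conv1} gives $\|b*a'\|_s\le C\|b\|_s\|a'\|_{s-1}$ for $s\ge1$, and \eqref{conv2} follows.
\end{proof}

\end{document}
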